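\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[headings]{fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
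\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title{$\MakeLowercase{p}$-torsion in Tate--Shafarevich groups and flat
  cohomology over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $K$ be the function field of a curve over a finite field with $q$
  elements and characteristic $p$, and let $J$ be the Jacobian of a pointed
  curve of fixed genus over $K$.  We show that, as the height $h$ of $J$
  grows, $\Sha(J/K)[p^n]$ has order $q^{\delta+O(h/\log h)}$, where $\delta$
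  is the dimension of a unipotent group attached to $J$ over the algebraic
  closure of the constants.  We deduce this from a theorem on logarithmic de
  Rham--Witt cohomology, valid in every dimension, degree, and weight.  The
  same method shows that for a curve $X$ of genus $g$ and gonality $o(g)$, the
  group scheme $J_X[p]$ has only $o(g)$ indecomposable factors over the ground
  field.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a finite field with $q=p^a$ elements, let $\kbar$ be an algebraic
closure, and let $k_m\subset\kbar$ be the extension of degree $m$.  For a
finite group $A$, write $\lg A=\log_q|A|$.

Many $p$-torsion invariants of a variety over $k$ are, up to extensions, the
rational points of algebraic groups.  Examples are the $p$-torsion of a
Jacobian, a Brauer group, or a Tate--Shafarevich group.  The order of such an
invariant has two factors.  The identity component is unipotent and contributes
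$q^\delta$, where its dimension $\delta$ is geometric.  The component group
contributes the fixed points of Frobenius, and this factor is arithmetic.

For a curve $X$ of genus $g$ with Jacobian $J_X$, only the second factor is
present in $J_X[p](k)$.  It is measured by the arithmetic $p$-rank
$\nu_X=\dim_{\F_p}J_X[p](k)$.  Cais and Ulmer \cite{CU} prove that
$\nu_X\le\nu_Y\le p\nu_X$ for an unramified $\Z/p\Z$-cover $Y\to X$.  They also
give examples where the $k$-structure of $J_Y[p]$ changes under twisting while
the Ekedahl--Oort type stays fixed.

The size of the arithmetic factor is the subject of the $\epsilon$-conjecture
of Brumer--Silverman, Duke, and Zhang (see \cite{BS,EV}).  It predicts that the
torsion of a fixed order in the class groups of global fields of fixed degree
grows more slowly than any power of the discriminant.  One can ask the same
question for Selmer groups and Tate--Shafarevich groups.  At the prime $p$, the
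geometric factor must then be taken into account, as it can be as large as a
power of the exponential height.

Our goal is to show that the geometric factor is the only obstruction: with
$k$ fixed and the variety growing, the arithmetic factor is of lower order.

\subsection*{Flat cohomology over a fixed finite field}
Let $S$ be a smooth, projective, geometrically irreducible variety over $k$.
Fix $n\ge1$ and $j\ge0$, and let $\LL=W_n\Omega^j_{S,\log}$ be the logarithmic
de Rham--Witt sheaf on the \'etale site of $S$.  For $j=0$ this is $\Z/p^n\Z$,
and for $j=1$ the group $H^i(S,\LL)$ is the flat cohomology group
$H^{i+1}(S,\mu_{p^n})$.  Put
\[\delta^i=\lim_{m\to\infty}\frac1m\lg H^i(S_{k_m},\LL).\]
This limit is an integer.  It is the dimension of the unipotent group which
Milne \cite{Milne76,Milne86} attaches to $H^i(S_\kbar,\LL)$, so it depends only
on $S_\kbar$.

Suppose we are given a surjective morphism $f:S\to\P^1$.  Let $t$ be the
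coordinate on $\P^1$, let $S_\eta$ be the generic fiber, and put
\[\beta=\sum_{i,l}\dim_kH^i(S,\Omega^l_S)\quad\text{and}\quad
  b=\sum_{i,l}\dim_{k(t)}H^i(S_\eta,\Omega^l_S|_{S_\eta}).\]
Finally, let $\VV^i$ be the kernel of $H^i(S,\LL)\to H^i(S_\eta,\LL)$.  We call
its elements \emph{vertical}.  For $i=j=1$, they are the classes of divisors
supported in fibers.

\begin{thm}\label{thm:main}
  There is a constant $c$, depending only on $p$, $n$, and $j$, such that the
  following hold for all $k$, $S$, $f$, and $i$.
  \begin{enumerate}
  \item We have
    \[\delta^i\le\lg H^i(S,\LL)\le\delta^i+\lg\VV^i+\lg\VV^{i-1}
      +\frac{c\,\beta}{\log(2+\beta/b)}.\]
  \item If $\sum_{i,l}\dim_{k(v)}H^i(S_v,\Omega^l_S|_{S_v})\le b^*$ for every
    closed fiber $S_v$ of $f$, then
    \[\delta^i\le\lg H^i(S,\LL)\le\delta^i+\frac{c\,\beta}{\log(2+\beta/b^*)}.\]
  \end{enumerate}
\end{thm}

The trivial bound for $\lg H^i(S,\LL)-\delta^i$ is $O(\beta)$.  The saving of a
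logarithm is best possible, and some hypothesis such as $b=o(\beta)$ is needed
to obtain any saving.  See Examples~\ref{ex:sharp} and \ref{ex:needed}.

\subsection*{Analysis of Tate--Shafarevich groups and Brauer groups}
Let $K=k(C)$ be the function field of a smooth, projective, geometrically
irreducible curve.  Let $X$ be a smooth, projective, geometrically irreducible
curve over $K$ of genus $g\ge1$ with a $K$-rational point, and let $J$ be its
Jacobian.  In particular, $J$ may be any elliptic curve.  Let $\psi:S\to C$ be
the minimal regular model of $X$.  The \emph{height} of $J$ is
$h=\deg\psi_*\omega_{S/C}$.  Put
\[\delta_n(J)=\lim_{m\to\infty}\frac1m\lg\Sha(J/k_mK)[p^n].\]

\begin{thm}\label{thm:sha}
  The limit $\delta_n(J)$ exists and is an integer.  If $h\ge2$, then
  \[\lg\Sha(J/K)[p^n]=\delta_n(J)+O\left(\frac h{\log h}\right).\]
  The same formula holds for the Selmer group $\Sel_{p^n}(J/K)$.  The implied
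  constants depend only on $K$, $g$, and $n$.
\end{thm}

There is no hypothesis on $p$ or on the bad fibers, and $\Sha(J/K)$ is not
assumed to be finite.  Thus, in any family of such Jacobians with $h\to\infty$,
the $\epsilon$-conjecture for $p^n$-torsion holds if and only if
$\delta_n(J)=o(h)$.  In particular, its truth is unaffected by a finite
extension of the constant field.  We record one case.

\begin{cor}\label{cor:epsilon}
  Fix $K$, $g$, $n$, and $\epsilon>0$.  For those $X$ such that
  $H^2(S,W\OO_S)$ is finitely generated over $W(k)$, for instance those for
  which $S$ is ordinary, we have
  \[|\Sha(J/K)[p^n]|\le|\Sel_{p^n}(J/K)|=O(q^{\epsilon h}).\]
\end{cor}

Theorem~\ref{thm:sha} is a statement of Brauer--Siegel type at finite level.
Hindry and Pacheco \cite{HP} compare $q^h$ with the product of the regulator
and the order of the whole Tate--Shafarevich group.  Ulmer \cite{UlmerBS}
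introduced the growth rate $\dim\Sha$ of the $p$-primary part in constant field
extensions and used it to obtain lower bounds in that problem.  Our
$\delta_n(J)$ is the analogue of his invariant at level $p^n$, and the lower
bound in Theorem~\ref{thm:sha} is in the same spirit as his.  The main new
point is the matching upper bound.  We also use Brumer's estimate
$\rk J(K)=O(h/\log h)$ \cite{Brumer}, which controls the Mordell--Weil part of
the Selmer group but gives no information on $\Sha$.

For any $S$ as in Theorem~\ref{thm:main}, define $\delta_n(S)$ as above, using
$\Br(S_{k_m})[p^n]$.  It is the dimension of the $p^n$-torsion in the unipotent
part of $\Br(S_\kbar)$.  See \cite{IR,Yang} for this unipotent group, and
\cite{GSY} for a calculation in terms of Ekedahl--Oort types when $S$ is a
principally polarized abelian variety.

\begin{thm}\label{thm:brauer}\mbox{}
  \begin{enumerate}
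  \item For $S$ and $f$ as in Theorem~\ref{thm:main}, of any dimension, we have
    \[\lg\Br(S)[p^n]\le\delta_n(S)+\frac{c\,\beta}{\log(2+\beta/b)},\]
    where $c$ depends only on $p$ and $n$.
  \item For every smooth surface $S\subset\P^3$ over $k$ of degree $e\ge2$, we
    have
    \[\lg\Br(S)[p^n]=\delta_n(S)+O(e^3/\log e),\]
    where the implied constant depends only on $q$ and $n$.
  \end{enumerate}
\end{thm}

\subsection*{Analysis of $J_X[p]$}
Now let $X$ be a smooth, projective, geometrically irreducible curve over $k$
of genus $g$, with a non-constant function of degree $\gamma$.  Our method
applies to the whole group scheme $J_X[p]$, including its local-local part.

For a finite commutative $k$-group scheme $\GG$ killed by $p$, let
$\delta(X,\GG)$ be the dimension of the scheme of homomorphisms from $J_X[p]$
to $\GG$.  It depends only on $\GG_\kbar$ and the Ekedahl--Oort type of $X$.

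\begin{thm}\label{thm:curves}
  Let $\GG$ have order $p^s>1$.  There is a constant $c$, depending only on
  $p$, such that the following hold.
  \begin{enumerate}
  \item We have
    \[0\le\lg\Hom_k(J_X[p],\GG)-\delta(X,\GG)\le\frac{c\,sg}{\log(2+g/\gamma)}.\]
  \item If $\GG^m$ is a direct factor of $J_X[p]$ over $k$, then
    $m\le c\,asg/\log(2+g/\gamma)$.
  \item If $k$ is fixed and $g/\gamma\to\infty$, then the number of
    indecomposable direct factors of $J_X[p]$ over $k$, counted with
    multiplicity, is $o(g)$.
  \end{enumerate}
\end{thm}

Parts (2) and (3) have no analogue over $\kbar$, where the $p$-torsion of an
ordinary Jacobian has $2g$ factors.

\subsection*{The method}
The simplest instance of our argument is as follows.  Identify $J_X[p](k)$ with
the group of regular differentials on $X$ fixed by the Cartier operator $\CC$.
Let $t$ be a function of degree $\gamma$ with polar divisor $D$, and consider
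\[J_X[p](k)^{r+1}\to H^0(X,\Omega^1_X(rp^rD)),\qquad
  (\omega_0,\dots,\omega_r)\mapsto\sum_lt^{lp^r}\omega_l.\]
If the sum vanishes, then applying powers of $\CC$ gives
$\sum_lt^{lp^u}\omega_l=0$ for $0\le u\le r$.  The matrix of this system is a
Vandermonde matrix, so all $\omega_l$ vanish.  Comparing orders, we find
\begin{equation}\label{eq:warmup}
  \nu_X\le a\left(\frac g{r+1}+p^r\gamma\right)\qquad\text{for all $r\ge0$.}
\end{equation}

In general, the same linear combinations turn $r$ solutions of an equation
$\varphi m=\pi m$ into one solution of the system
$\varphi m_u=\pi m_{u+1}$.  The solutions of the latter form a module over the
Witt vectors, and we bound its length by $r\delta+O(\beta)$.  This is how the
geometric term appears with coefficient exactly $1$.  The other issue is that
degenerate fibers can make the Vandermonde map far from injective on
cohomology.  We show that the loss consists essentially of vertical classes.

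The passage from an equation to such a system comes from Kronecker's theory of
matrix pencils \cite[Ch.~XII]{Gantmacher}.  The use of auxiliary functions
raised to powers of $p$ is familiar from the method of Stepanov and Bombieri
\cite{Bombieri}.

Our argument is specific to the prime $p$.  We prove nothing about torsion of
order prime to $p$, and we do not treat abelian varieties other than Jacobians.

\subsection*{Outline of the paper}
Section~\ref{s:pencils} contains the semilinear algebra, and
Section~\ref{s:dRW} gives the estimates we need for de Rham--Witt sheaves.
Theorem~\ref{thm:main} is proven in Section~\ref{s:proof}.  In
Section~\ref{s:sha} we deduce Theorems~\ref{thm:sha} and \ref{thm:brauer} and
Corollary~\ref{cor:epsilon}.  Theorem~\ref{thm:curves} is proven in
Section~\ref{s:curves}, and Section~\ref{s:examples} contains examples.

\subsection*{Standing notation}
We write $W=W(k)$, $\sigma$ for the Frobenius of Witt vectors, and $[z]$ for
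the Teichm\"uller representative of $z$.  For a $W$-module $M$ of finite
length, $\lg M$ is its length, and we put $M_{k'}=M\otimes_WW(k')$.

\section{Semilinear pencils}\label{s:pencils}
By definition, a \emph{pencil} $\PP=(M,N,\pi,\varphi)$ consists of two
$W$-modules $M$ and $N$ of finite length, a linear map $\pi:M\to N$, and a
$\sigma$-linear map $\varphi:M\to N$.  A morphism of pencils is a pair of
linear maps commuting with $\pi$ and $\varphi$.  For an algebraic extension
$k'$ of $k$, put
\[Z(k')=\Ker(\pi-\varphi:M_{k'}\to N_{k'}).\]

Writing $M$ and $N$ as sums of modules of truncated Witt vectors, we see that
$\pi-\varphi$ is a homomorphism of unipotent algebraic groups over $k$.  We let
$Z$ be its reduced kernel and $Z^\circ$ the identity component, and we put
$\delta(\PP)=\dim Z$.  A smooth, connected, unipotent group over a perfect
field is an affine space.  Therefore
\begin{equation}\label{eq:growth}
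  \lg Z^\circ(k_m)=m\delta(\PP)\quad\text{and}\quad
  \lg Z(k_m)=m\delta(\PP)+O_\PP(1).
\end{equation}
Define the \emph{excess} of $\PP$ by
\[\ex(\PP)=\lg Z(k)-\delta(\PP)=\lg\left(Z(k)/Z^\circ(k)\right).\]
It is non-negative, at most $\lg M$, and additive in direct sums.

For $r\ge1$, define the group of \emph{chains}
\[\Ch_r(\PP)=\{(m_0,\dots,m_{r-1})\in M^r :
  \varphi m_u=\pi m_{u+1}\text{ for }0\le u<r-1\}.\]

\begin{lemma}\label{lemma:chains}
  We have $\lg\Ch_r(\PP)\le r\delta(\PP)+2\lg N$.
\end{lemma}

\begin{proof}
  For a finite extension $k'$ of $k$, let $W(k')$ act on sequences in $M_{k'}$
  by
  \begin{equation}\label{eq:action}
    \lambda\cdot(m_u)_u=(\sigma^u(\lambda)m_u)_u.
  \end{equation}
  Let $A(k')$ be the set of chains of length $r$ in $M_{k'}$ with $\pi m_0=0$
  and $\varphi m_{r-1}=0$.  It is the kernel of the map
  \[(m_u)\mapsto(\pi m_0,\ \pi m_1-\varphi m_0,\ \dots,\
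    \pi m_{r-1}-\varphi m_{r-2},\ -\varphi m_{r-1}),\]
  which is linear when the target is also given the action \eqref{eq:action}.
  Since $W(k')$ is flat over $W$, the length $\alpha$ of $A(k')$ does not
  depend on $k'$.  The quotient $\Ch_r(\PP)/A(k)$ embeds in $N^2$, so it
  suffices to show that $\alpha\le r\delta(\PP)$.

  Let $w\ge1$, and let $k'=k_{rw}$, which has degree $R=arw$ over $\F_p$.  Let
  $T$ be the set of sequences $(m_u)$ in $M_{k'}$, indexed by $\Z/R\Z$, with
  $\varphi m_u=\pi m_{u+1}$ for all $u$.  Since $\sigma^R=1$ on $W(k')$, the
  formula \eqref{eq:action} makes $T$ a $W(k')$-module.  The shift
  $(m_u)\mapsto(m_{u+1})$ is $\sigma$-linear, its $R$-th power is the identity,
  and its fixed points are the constant sequences with value in $Z(k')$.
  Galois descent for $W(k')/\Z_p$ gives
  \[T\cong Z(k')\otimes_{\Z_p}W(k').\]
  By \eqref{eq:growth}, $T$ has length $\log_p|Z(k')|=R\delta(\PP)+O_\PP(1)$.

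  Concatenation embeds the group $A(k')^{aw}$ in $T$.  Hence
  $aw\alpha\le arw\delta(\PP)+O_\PP(1)$, and we conclude by letting
  $w\to\infty$.
\end{proof}

\begin{prop}\label{prop:excess}
  Let $\PP\to\PP'=(M',N',\pi,\varphi)$ be a morphism of pencils with
  \[\lg\coker(M\to M')\le\epsilon\quad\text{and}\quad
    \lg\Ker(N\to N')\le\epsilon.\]
  Let $Z_0$ be a subgroup of the group $Z(k)$ attached to $\PP$.  Suppose there
  is a homomorphism $\Psi:Z(k)^r\to\Ch_r(\PP')$ whose kernel lies in $Z_0^r$.
  Then
  \[\ex(\PP)\le\lg Z_0+\frac{2\lg N}r+2\epsilon.\]
\end{prop}

\begin{proof}
  Let $Y\subset M^r$ be the inverse image of $\Ch_r(\PP')$.  The image of $Y$
  has index at most $q^{r\epsilon}$ in $\Ch_r(\PP')$.  The map
  $(m_u)\mapsto(\varphi m_u-\pi m_{u+1})$ sends $Y$ to $\Ker(N\to N')^{r-1}$,
  and its kernel is $\Ch_r(\PP)$.  Thus, by Lemma~\ref{lemma:chains},
  \[r\lg Z(k)-r\lg Z_0\le\lg\Ch_r(\PP')\le
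    r\delta(\PP)+2\lg N+2r\epsilon.\qedhere\]
\end{proof}

\section{de Rham--Witt sheaves with poles}\label{s:dRW}
In this section and the next, $S$, $f$, $n$, and $j$ are as in
Theorem~\ref{thm:main}, and implied constants depend only on $p$, $n$, and $j$.
We refer to \cite{Illusie} for the de Rham--Witt complex.  Put
\[\MM=W_n\Omega^j_S\quad\text{and}\quad
  \NN=W_n\Omega^j_S/dV^{n-1}\Omega^{j-1}_S.\]
Both are modules over $W_n(\OO_S^p)$.  Let $\pi:\MM\to\NN$ be the projection,
which is linear.  Let $\varphi:\MM\to\NN$ be the map induced by the Frobenius
$F$, which is $\sigma$-linear.  By \cite[\S1, Lemme~2]{CSS}, there is an exact
sequence of \'etale sheaves
\begin{equation}\label{eq:log}
  0\to\LL\to\MM\xrightarrow{\pi-\varphi}\NN\to0.
\end{equation}

Let $B_m\Omega^l\subset Z_m\Omega^l\subset\Omega^l=\Omega^l_S$ be the sheaves
of iterated boundaries and cycles.  They and their quotients are locally free
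over $\OO_S^{p^m}$ \cite[0.2.2]{Illusie}.  There are exact sequences
\begin{equation}\label{eq:cartier}
  0\to B_1\Omega^l\to Z_1\Omega^l\xrightarrow{\CC}\Omega^l\to0,\qquad
  0\to Z_1\Omega^l\to\Omega^l\xrightarrow{d}B_1\Omega^{l+1}\to0,
\end{equation}
and $\CC^m$ induces isomorphisms
\begin{equation}\label{eq:iterated}
  B_{m+1}\Omega^l/B_m\Omega^l\cong B_1\Omega^l\quad\text{and}\quad
  Z_m\Omega^l/B_m\Omega^l\cong\Omega^l.
\end{equation}

By \cite[I.3.9]{Illusie}, $\MM$ has a filtration with graded pieces
\begin{equation}\label{eq:pieces}
  \Omega^j/B_m\Omega^j\quad\text{and}\quad\Omega^{j-1}/Z_m\Omega^{j-1}
  \qquad(0\le m\le n-1).
\end{equation}
For a function $s$, the element $[s^p]$ acts on the pieces of index $m$ as
$s^{p^{m+1}}$.  The same holds for $\NN$, except that the two pieces of index
$n-1$ are replaced by $\Omega^j/B_n\Omega^j$.  In particular, $\MM$ and $\NN$
embed in the direct images of their restrictions to $S_\eta$.

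Let $\FF$ be $\MM$ or $\NN$, and let $D$ be a divisor on $\P^1$.  We define
$\FF(D)$ to be the subsheaf of this direct image which equals $[s^p]^{-1}\FF$
wherever $s$ is a local equation of $D$.  For $z\in k(t)^\times$,
multiplication by $[z^p]$ is an isomorphism
\begin{equation}\label{eq:twist}
  \FF(D)\cong\FF(D-\dv z).
\end{equation}
If $D$ is effective, then $\pi$ and $\varphi$ both send $\MM(D)$ to $\NN(pD)$.

For a sheaf $\FF$ on $S$, write $\|\FF\|=\sum_i\lg H^i(S,\FF)$.  For a closed
point $v$ of $\P^1$, put $b_v=\sum_l\|\Omega^l|_{S_v}\|$.

\begin{lemma}\label{lemma:sizes}
  Let $\FF$ be $\MM$ or $\NN$.  Then $\|\FF\|=O(\beta)$.  For every divisor $D$
  and every closed point $v$ of $\P^1$, we have $\|\FF(D+v)/\FF(D)\|=O(b_v)$.
\end{lemma}

\begin{proof}
  Let $s$ be an equation of $v$ on an open neighborhood $U$.  Consider pairs
  $(\FF',y)$, where $\FF'$ is a sheaf on $S$ and $y$ is an injective
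  endomorphism of $\FF'$ over $f^{-1}(U)$.  Call such a pair \emph{bounded} if
  $\|\FF'\|=O(\beta)$ and $\|\coker y\|=O(b_v)$.  By the snake lemma, if two
  terms of a short exact sequence of pairs are bounded, then so is the third.
  We will use this a number of times which depends only on $n$ and $j$, always
  with $l\le j$ and $m\le n$.

  The pair $(\Omega^l,s^{p^m})$ is bounded, because its cokernel is a
  successive extension of $p^m$ copies of $\Omega^l|_{S_v}$.  The Cartier
  operator converts multiplication by $s^{p^m}$ into multiplication by
  $s^{p^{m-1}}$.  So \eqref{eq:cartier} and induction on $l$, starting from
  $B_1\Omega^0=0$, show that $(B_1\Omega^l,s^{p^m})$ is bounded for $m\ge1$.
  By \eqref{eq:iterated}, the sheaves $\Omega^l/B_e\Omega^l$ and
  $\Omega^l/Z_e\Omega^l$, paired with $s^{p^m}$, are then bounded for
  $m\ge e$.

  It follows from \eqref{eq:pieces} that $(\FF,[s^p])$ is bounded.  The
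  cokernel of $[s^p]$ is isomorphic to $\FF(D+v)/\FF(D)$, so this proves the
  lemma.
\end{proof}

The next lemma lets us allow poles along arbitrarily bad fibers at a cost which
depends only on the fiber at infinity.

\begin{lemma}\label{lemma:generic}
  Fix $i$, and let $I(D)$ be the image of $H^i(S,\NN(D))$ in
  $H^i(S_\eta,\NN)$.  If $D$ is effective, then $I(0)\subset I(D)$ and
  \[\lg\left(I(D)/I(0)\right)=O(b_\infty\deg D).\]
\end{lemma}

\begin{proof}
  Let $e=\deg D$.  Since $D$ is linearly equivalent to $e\infty$, the
  isomorphism \eqref{eq:twist} shows that $|I(D)|=|I(e\infty)|$.  The group
  $I(e\infty)/I(0)$ is a subquotient of $H^i(S,\NN(e\infty)/\NN)$.  Now apply
  Lemma~\ref{lemma:sizes} $e$ times.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}
For each $i$, we have a pencil
\[\PP^i=(M^i,N^i,\pi,\varphi),\qquad M^i=H^i(S,\MM),\quad N^i=H^i(S,\NN).\]
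Its formation commutes with finite extensions of $k$.  Let $Z^i$ be the
associated group.  The sequence \eqref{eq:log}, with connecting map $\partial$,
gives an exact sequence
\begin{equation}\label{eq:HZ}
  0\to\partial N^{i-1}\to H^i(S,\LL)\to Z^i(k)\to0,
\end{equation}
and
\begin{equation}\label{eq:Q}
  \lg\partial N^{i-1}=\lg N^{i-1}-\lg M^{i-1}+\lg Z^{i-1}(k).
\end{equation}
Applying this over $k_m$ and using \eqref{eq:growth}, we see that the limit
$\delta^i$ exists and that
\begin{align}
  \delta^i&=\delta(\PP^i)+\delta(\PP^{i-1})+\lg N^{i-1}-\lg M^{i-1},
            \label{eq:delta}\\
  \lg H^i(S,\LL)&=\delta^i+\ex(\PP^i)+\ex(\PP^{i-1}).\label{eq:two-excesses}
\end{align}
This proves the lower bounds in Theorem~\ref{thm:main}, for which $f$ is not
needed.  It remains to bound the excess.

\begin{prop}\label{prop:r}
  For every $r\ge1$, we have
  \[\ex(\PP^i)\le\lg\VV^i+O(\beta/r+p^{2r}b_\infty).\]
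  Under the hypothesis of part \textup{(2)} of Theorem~\ref{thm:main}, we have
  $\ex(\PP^i)=O(\beta/r+p^{2r}b^*)$.
\end{prop}

\begin{proof}
  Put $x=[t^p]$ and $E=rp^r$.  Multiplication by a polynomial in $\Z[x]$ of
  degree at most $e$ sends $\MM(D)$ to $\MM(D+e\infty)$.  Let $\PP'$ be the
  pencil with
  \[M'=H^i(S,\MM(E\infty))\quad\text{and}\quad N'=H^i(S,\NN(pE\infty)).\]
  By Lemma~\ref{lemma:sizes}, the natural morphism $\PP^i\to\PP'$ satisfies the
  hypothesis of Proposition~\ref{prop:excess} with $\epsilon=O(Eb_\infty)$.

  For $(m_0,\dots,m_{r-1})\in Z^i(k)^r$, define
  \[m'_u=\sum_{l=0}^{r-1}x^{lp^u}m_l\in M'\qquad(0\le u\le r-1).\]
  Since $\sigma(x)=x^p$ and $\varphi m_l=\pi m_l$, for $u<r-1$ we have
  \[\varphi m'_u=\sum_lx^{lp^{u+1}}\varphi m_l=\pi m'_{u+1}.\]
  So $(m_l)\mapsto(m'_u)$ is a homomorphism $\Psi:Z^i(k)^r\to\Ch_r(\PP')$.

  \emph{The kernel of $\Psi$.}  Let
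  \[\Delta(x)=\det\left(x^{lp^u}\right)_{0\le l,u<r}
    =\prod_{u<u'}\left(x^{p^{u'}}-x^{p^u}\right).\]
  This polynomial has degree at most $rE$, and it is non-zero modulo $p$.
  Suppose that $\Psi((m_l))=0$.  Multiplying by the adjugate matrix gives
  $\Delta(x)m_l=0$ in $H^i(S,\MM(rE\infty))$ for every $l$.

  In $W_n$ of a ring of characteristic $p$, the $p^{n-1}$-st power of an
  element depends only on its first component.  Hence
  \[\Delta(x)^{p^{n-1}}=[z^p],\quad\text{where }z=\Delta(t)^{p^{n-1}}\in k[t].\]
  Put $E_1=p^{n-1}rE$, so that $E_1=O(p^{2r})$.  The divisor
  $D=\dv z+E_1\infty$ is effective of degree $E_1$.  We have $[z^p]m_l=0$ in
  $H^i(S,\MM(E_1\infty))$.  By \eqref{eq:twist}, this says that $m_l$ lies in
  \[Z_0=\Ker\left(Z^i(k)\to H^i(S,\MM(D))\right).\]
  Proposition~\ref{prop:excess} and Lemma~\ref{lemma:sizes} now give
  \begin{equation}\label{eq:ex-Z0}
    \ex(\PP^i)\le\lg Z_0+O(\beta/r+p^{2r}b_\infty).
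  \end{equation}

  If $b_v\le b^*\deg v$ for all $v$, then
  $\lg Z_0\le\|\MM(D)/\MM\|=O(E_1b^*)$ by Lemma~\ref{lemma:sizes}.  This proves
  the second assertion.

  \emph{The size of $Z_0$ in general.}  Let $H_0\subset H^i(S,\LL)$ be the
  inverse image of $Z_0$.  Write $\res$ for restriction to $S_\eta$, and
  $\partial_\eta$ for the connecting map of \eqref{eq:log} on $S_\eta$.
  Consider the complex
  \[\LL_D=\left(\MM(D)\xrightarrow{\pi-\varphi}\NN(pD)\right)\]
  in degrees $0$ and $1$.  The natural map $\LL\to\LL_D$ is a quasi-isomorphism
  on $S_\eta$.

  If $\xi\in H_0$, then the image of $\xi$ in $H^i(S,\LL_D)$ maps to zero in
  $H^i(S,\MM(D))$.  It therefore comes from $H^{i-1}(S,\NN(pD))$.  With the
  notation of Lemma~\ref{lemma:generic} in degree $i-1$, this shows that
  \[\res H_0\subset\partial_\eta I(pD).\]
  On the other hand, $\partial_\eta I(0)=\res\partial N^{i-1}$.  By
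  Lemma~\ref{lemma:generic}, we conclude that
  \[\lg H_0\le\lg\VV^i+\lg\res H_0
    \le\lg\VV^i+\lg\partial N^{i-1}+O(E_1b_\infty).\]
  By \eqref{eq:HZ}, we have $\lg Z_0=\lg H_0-\lg\partial N^{i-1}$.  Substituting
  in \eqref{eq:ex-Z0} proves the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We first replace $b_\infty$ by $b$.  For a closed point $v$, let $\tau_v$ be
  the sum over $i$ and $l$ of the $k$-dimensions of the submodules of
  $R^if_*\Omega^l$ killed by the maximal ideal of $v$.  The long exact sequence
  for multiplication by a uniformizer gives
  \[b_v=b\deg v+2\tau_v.\]
  The torsion of $R^if_*\Omega^l$ embeds in $H^0(\P^1,R^if_*\Omega^l)$, which
  is a quotient of $H^i(S,\Omega^l)$.  Hence $\sum_v\tau_v\le\beta$.

  Fix $r\ge1$.  There are at least $q^{4r}/(8r)$ closed points of degree $4r$,
  so one of them, say $v$, has $\tau_v\le8r\beta/p^{4r}$.  Let $P(t)$ be its
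  monic equation, and compose $f$ with $1/P:\P^1\to\P^1$.  This does not change
  the scheme $S_\eta$ or the groups $\VV^i$, and the new fiber at infinity is
  $S_v$.  Proposition~\ref{prop:r} gives
  \[\ex(\PP^i)\le\lg\VV^i+O(\beta/r+rp^{2r}b).\]

  If $\beta/b\ge p^4$, take $r=\lfloor\frac14\log_p(\beta/b)\rfloor$.  Then
  $rp^{2r}b\le\beta/r$, and so
  \[\ex(\PP^i)\le\lg\VV^i+O\left(\frac\beta{\log(2+\beta/b)}\right).\]
  If $\beta/b<p^4$, the same estimate follows from
  $\ex(\PP^i)\le\lg M^i=O(\beta)$.  Together with \eqref{eq:two-excesses}, this
  proves part (1).  Part (2) follows from the second assertion of
  Proposition~\ref{prop:r}, with $r$ chosen in the same way using $b^*$.
\end{proof}

\section{Applications to Brauer groups and Tate--Shafarevich
  groups}\label{s:sha}
We now take $j=1$, so that $\LL=\Gm/p^n$ on the \'etale site.  There is an
exact sequence
\begin{equation}\label{eq:kummer}
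  0\to\Pic(S)/p^n\to H^1(S,\LL)\to\Br(S)[p^n]\to0.
\end{equation}
The groups $\Pic(S_{k_m})$ are finitely generated, and their ranks and
$p^n$-torsion are bounded independently of $m$.  So the limit $\delta_n(S)$
exists and equals $\delta^1$.

For the lower bounds, we use the following form of the argument of Mestre and
Brumer \cite{Brumer}.

\begin{lemma}\label{lemma:brumer}
  Let $z_1,\dots,z_{N'}$ be complex numbers of absolute value $1$, and let
  $N\ge\max(N',2)$.  Suppose that $\operatorname{Re}\sum_iz_i^m\le Aq^{2m}$ for
  all $m\ge1$.  Then the number of $i$ with $z_i=1$ is $O_{A,q}(N/\log N)$.
\end{lemma}

\begin{proof}
  Let $\rho$ be this number.  For every $R\ge1$,
  \[R\rho\le\frac1R\sum_i\Bigl|\sum_{m=0}^{R-1}z_i^m\Bigr|^2
    =N'+2\sum_{m=1}^{R-1}\Bigl(1-\frac mR\Bigr)\operatorname{Re}\sum_iz_i^m
    \le N+2ARq^{2R}.\]
  Take $R=\lceil\frac14\log_qN\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brauer}]
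  (1) We have $\VV^0=0$, since $\LL\subset\MM$ and $\MM$ has no sections
  supported in fibers.  Since $S$ is regular, $\Br(S)$ embeds in $\Br(S_\eta)$.
  Hence $\VV^1\subset\Pic(S)/p^n$, and \eqref{eq:kummer} gives
  \[\lg\Br(S)[p^n]\le\lg H^1(S,\LL)-\lg\VV^1.\]
  Now apply part (1) of Theorem~\ref{thm:main}.

  (2) Write the eigenvalues of Frobenius on $H^2(S_\kbar,\Q_\ell)$ as $qz_i$.
  There are $O(e^3)$ of them, and $|z_i|=1$ by \cite{Deligne}.  Since
  $|S(k_m)|\le|\P^3(k_m)|\le2q^{3m}$, Lemma~\ref{lemma:brumer} shows that the
  torsion-free group $\Pic(S)$ has rank $O(e^3/\log e)$.  The lower bound then
  follows from \eqref{eq:two-excesses} and \eqref{eq:kummer}.

  For the upper bound, let $t=x_1/x_0$ be a ratio of two coordinates.
  Resolving its indeterminacy by blowing up closed points gives
  $f:S'\to\P^1$.  Geometrically, at most $e$ points are blown up, so
  $\beta(S')=O(e^3)$.  Moreover, $\Br(S'_{k_m})=\Br(S_{k_m})$ for all $m$.  The
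  error term in part (1) increases with $\beta$ and with $b$, so it suffices to
  show that $b=O(e^2)$.

  The generic fiber $Y$ of $f$ is the normalization of an integral plane curve
  over $k(t)$ of degree at most $e$.  Thus $h^0(\OO_Y)\le e$ and
  $\chi(\OO_Y)\ge-e^2$.  It follows that a line bundle on $Y$ whose degree is
  $O(e^2)$ in absolute value has cohomology of dimension $O(e^2)$.  This
  applies to $\OO_Y$ and to $\Omega^2_{S'}|_Y$, which is the dualizing sheaf.

  Since $\Omega^1_{\P^3}(2)$ is generated by global sections,
  $\Omega^1_{S'}(2)|_Y$ is generically generated by global sections.  Hence
  $\Omega^1_{S'}|_Y$ is an extension of two line bundles, each of degree at
  least $-2e$.  The sum of their degrees is $O(e^2)$, so each degree is
  $O(e^2)$.  This proves that $b=O(e^2)$.
\end{proof}

For the rest of this section, $\psi:S\to C$, $J$, and $h$ are as in
Theorem~\ref{thm:sha}, and implied constants depend only on $K$, $g$, and $n$.
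Because $\psi$ has a section, the theorem of Artin and Grothendieck gives
\begin{equation}\label{eq:AG}
  \Br(S_{k_m})\cong\Sha(J/k_mK)\qquad\text{for all $m$.}
\end{equation}
This includes the $p$-parts; see \cite[\S4]{Grothendieck}.  In particular,
$\delta_n(J)=\delta_n(S)=\delta^1$.

\begin{lemma}\label{lemma:hodge}
  If $h\ge1$, then the sum $\beta$ of the Hodge numbers of $S$ is $O(h)$.
\end{lemma}

\begin{proof}
  We work over $\kbar$.  Let $g_C$ be the genus of $C$, and let
  $\omega=\omega_{S/C}$.  We have $\chi(\OO_S)=h+(g-1)(g_C-1)$, and Noether's
  formula reads
  \[12h=\omega^2+\bigl(c_2(S)-4(g-1)(g_C-1)\bigr).\]
  The second summand is the sum of the conductors of the fibers, so it is
  non-negative.  The sheaf $\omega$ is nef.  For $g=1$, it is the pull-back of
  a line bundle of degree $h$.  For $g\ge2$, this follows from \cite{Szpiro}
  and semistable reduction.  Thus $\omega^2$ and $c_2(S)$ are $O(h)$.

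  Next we bound $h^0(\omega)$ and
  $h^{2,0}=h^0(\omega\otimes\psi^*\Omega^1_C)$.  Both are at most $h^0(L)$,
  where $L$ is the twist of $\omega$ by the pull-back of a line bundle of
  degree $3g_C+1$.  If $g=1$, then $h^0(L)=O(h)$ by Riemann--Roch on $C$.  If
  $g\ge2$, then $L$ is nef and big, and so $h^0(L)\le L^2+2=O(h)$.  Indeed, if
  $|L|$ maps $S$ to a surface, that surface is non-degenerate of degree at most
  $L^2$.  If $|L|$ maps $S$ to a curve, its moving part is numerically a sum of
  at least $h^0(L)-1$ fibers, and $L$ has positive degree on each.

  It follows that $h^{0,1}=1+h^{2,0}-\chi(\OO_S)=O(h)$.  A regular $1$-form in
  the kernel of $H^0(S,\Omega^1_S)\to H^0(S,\omega)$ is the pull-back of a
  rational form on $C$.  Restricting to the section shows that this form is
  regular.  Hence $h^{1,0}\le g_C+h^0(\omega)=O(h)$.  Serre duality and the
  formula $c_2(S)=\sum(-1)^{i+l}h^{l,i}$ bound the remaining Hodge numbers.
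\end{proof}

\begin{lemma}\label{lemma:rank}
  If $h\ge2$, then $\rk J(K)=O(h/\log h)$.  The set $\Sigma$ of places of $K$
  with geometrically reducible fiber also has $O(h/\log h)$ elements.
\end{lemma}

\begin{proof}
  The first assertion is Brumer's bound, whose proof we recall.  The space
  $H^1(C_\kbar,R^1\psi_*\Q_\ell)$ is a subquotient of $H^2(S_\kbar,\Q_\ell)$,
  so its dimension is at most $\beta=O(h)$.  Write its Frobenius eigenvalues as
  $qz_i$.  By \cite{Deligne} and the trace formula, $|z_i|=1$ and
  $\sum_iz_i^m=O(q^{m/2})$.  By \cite{Tate}, the rank of $J(K)$ is at most the
  number of $i$ with $z_i=1$.  Now apply Lemma~\ref{lemma:brumer}.

  Fiber components which do not meet the section are independent in the
  N\'eron--Severi group of $S_\kbar$.  So
  $\sum_{v\in\Sigma}\deg v\le\beta=O(h)$.  There are $O(q^R)$ places of degree
  at most $R$, so $|\Sigma|=O(h/R+q^R)$.  Take
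  $R=\lceil\frac12\log_qh\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sha}]
  Fix a non-constant map $C\to\P^1$, and let $f$ be its composition with
  $\psi$.  The generic fiber of $f$ is $X$, and $\Omega^1_S|_X$ is an extension
  of $\Omega^1_{X/K}$ by $\OO_X$.  Hence $b=O(1)$.  The upper bound
  \[\lg\Sha(J/K)[p^n]\le\delta_n(J)+O(h/\log h)\]
  follows from \eqref{eq:AG}, Lemma~\ref{lemma:hodge}, and part (1) of
  Theorem~\ref{thm:brauer}.

  For the lower bound we cannot simply discard $\Pic(S)/p^n$, since the number
  of fiber components may be of order $h$.  Let $H^\circ\subset H^1(S,\LL)$ be
  the inverse image of $(Z^1)^\circ(k)$.  By \eqref{eq:HZ}, \eqref{eq:Q}, and
  \eqref{eq:delta}, we have $\lg H^\circ\ge\delta^1$.  Put
  $\Lambda=H^\circ\cap(\Pic(S)/p^n)$.  By \eqref{eq:kummer}, it suffices to
  show that $\lg\Lambda=O(h/\log h)$.

  We claim that a line bundle with class in $\Lambda$ has degree divisible by
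  $p^n$ on every curve in $S_\kbar$.  Let $\Gamma$ be the normalization of such
  a curve.  The pencils of $\Gamma$ give groups $Z_\Gamma^i$, and restriction
  gives a homomorphism of algebraic groups $Z^1_\kbar\to Z^1_\Gamma$.  The
  degree identifies $H^1(\Gamma,\Gm/p^n)$ with $\Z/p^n\Z$.  In the sequence
  \eqref{eq:HZ} for $\Gamma$, the left term is therefore finite.  It is also
  the group of $\kbar$-points of a connected algebraic group, so it vanishes.
  Thus $Z^1_\Gamma(\kbar)=\Z/p^n\Z$, and $(Z^1)^\circ$ maps to zero.  This
  proves the claim.

  Let $\Lambda'\subset\Lambda$ be the subgroup of classes represented by
  divisors supported in fibers.  Then $\Lambda/\Lambda'$ embeds in
  $\Pic(X)/p^n$, and $\Pic(X)=\Z\oplus J(K)$.  So
  $\lg(\Lambda/\Lambda')=O(1+\rk J(K))$.

  Since $\psi$ has a section, the fibers outside $\Sigma$ are integral.  An
  element of $\Lambda'$ is therefore represented by a divisor
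  \[\psi^*A+\sum_{v\in\Sigma}D_v,\]
  with $D_v$ supported over $v$.  There are $O(1)$ possibilities for the class
  of $A$ in $\Pic(C)/p^n$.  The divisor $D_v$ is determined modulo $p^n$ by its
  restriction to one geometric fiber over $v$.  By the claim, this restriction
  lies in the kernel modulo $p^n$ of the intersection matrix of that fiber.

  By Artin and Winters \cite[Thm.~1.16]{AW}, the cokernel of the intersection
  matrix has a generating set whose size is bounded in terms of $g$.  (For
  $g=1$, this can be read off from the Kodaira--N\'eron classification.)  The
  kernel and cokernel modulo $p^n$ have the same order, so there are $O(1)$
  possibilities for each $D_v$ modulo $p^n$.  Hence
  $\lg\Lambda'=O(1+|\Sigma|)$, and Lemma~\ref{lemma:rank} gives
  $\lg\Lambda=O(h/\log h)$.

  Finally, the assertion about Selmer groups follows from
  Lemma~\ref{lemma:rank} and the exact sequence
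  \[0\to J(K)/p^n\to\Sel_{p^n}(J/K)\to\Sha(J/K)[p^n]\to0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:epsilon}]
  For a surface, finite generation of $H^2(S,W\OO_S)$ implies that of all the
  groups $H^i(S,W\Omega^l_S)$ \cite{Nygaard}.  The unipotent part of
  $H^i(S_\kbar,\LL)$ then vanishes for every $i$ \cite[IV.3]{IR}.  So
  $\delta_n(J)=0$, and Theorem~\ref{thm:sha} applies.  (When $h<2$, the proof
  of Lemma~\ref{lemma:hodge} gives $\beta=O(1)$, and the groups in question
  have bounded order.)
\end{proof}

\section{Applications to $J_X[p]$}\label{s:curves}
Let $X$ be a curve over $k$ as in Theorem~\ref{thm:curves}.  By Oda's theorem
\cite{Oda}, the contravariant Dieudonn\'e module of $J_X[p]$ is
$H=H^1_{dR}(X)$.  (See \cite[\S2]{CU} for the case where $X$ has no rational
point.)  It satisfies $\Ker F=\im V$ and $\Ker V=\im F$.  Let $P$ be the
Dieudonn\'e module of $\GG$, so that $\dim_kP=s$.

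\begin{proof}[Proof of Theorem~\ref{thm:curves}]
  (1) Let $t$ be a function of degree $\gamma$ with polar divisor $D$, and put
  $x=t^p$.  For $e\ge0$, let
  \[H_e=\mathbb H^1\left(X,\OO_X(peD)\xrightarrow{d}\Omega^1_X(peD)\right),\]
  so that $H_0=H$.  The $p$-th power map on functions induces
  $F:H_e\to H_{pe}$.  The Cartier operator on differentials induces
  $V:H_e\to H_e$.  For $y\in H$, we have
  \begin{equation}\label{eq:FV}
    F(x^ly)=x^{lp}Fy\quad\text{and}\quad V(x^{lp}y)=x^lVy.
  \end{equation}

  Multiplication by a non-zero polynomial in $\F_p[x]$ of degree at most $e$ is
  an injective map of complexes, and each term of its cokernel has length
  $pe\gamma$.  So the induced map $H\to H_e$ has kernel and cokernel of
  dimension at most $pe\gamma$.

  Define a pencil $\PP_e$ as follows.  Let $M_e=\Hom_k(P,H_e)$.  Let $N_e$ be
  the direct sum of the space of $\sigma$-linear maps $P\to H_{pe}$ and the
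  space of $\sigma^{-1}$-linear maps $P\to H_e$.  We let $\lambda\in k$ act on
  the second summand as multiplication by $\lambda^{1/p}$.  Put
  \[\pi m=(m\circ F,\ V\circ m)\quad\text{and}\quad
    \varphi m=(F\circ m,\ m\circ V).\]
  Then $\pi$ is linear and $\varphi$ is $\sigma$-linear.  For $\PP_0$, the
  group $Z(k_m)$ consists of the homomorphisms of Dieudonn\'e modules
  $P\to H$ over $k_m$.  It is therefore $\Hom_{k_m}(J_X[p],\GG)$.  Letting $m$
  grow shows that $\delta(\PP_0)=\delta(X,\GG)$.  So we must bound
  $\ex(\PP_0)$.

  Put $E=rp^r$.  For $(m_l)\in Z(k)^r$, set
  $m'_u=\sum_{l<r}x^{lp^u}m_l\in M_E$ for $0\le u<r$.  By \eqref{eq:FV},
  \[F\circ m'_u=m'_{u+1}\circ F\quad\text{and}\quad
    m'_u\circ V=V\circ m'_{u+1}.\]
  So we obtain a homomorphism $\Psi:Z(k)^r\to\Ch_r(\PP_E)$.  As in the proof of
  Proposition~\ref{prop:r}, if $\Psi((m_l))=0$, then each $m_l$ takes values in
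  the kernel of $\Delta(x):H\to H_{rE}$.  We may therefore apply
  Proposition~\ref{prop:excess} to $\PP_0\to\PP_E$, with
  $\lg Z_0\le sprE\gamma$ and $\epsilon=O(sE\gamma)$.  It gives
  \[\ex(\PP_0)=O\left(s(g/r+p^{2r}\gamma)\right).\]
  If $g/\gamma\ge p^4$, take $r=\lfloor\frac14\log_p(g/\gamma)\rfloor$.
  Otherwise, use $\ex(\PP_0)\le2sg$.

  (2) Let $\PP(P)$ be the pencil defined like $\PP_0$, with $P$ in place of
  $H$.  If $P^m$ is a direct factor of $H$, then
  $\ex(\PP_0)\ge m\ex(\PP(P))$.  By part (1), it suffices to show that
  $\ex(\PP(P))\ge1/a$.  This will follow if the identity map of $P$ does not
  lie in the connected component of $0$ in the group of endomorphisms of $P$.

  Let $\alpha$ be an endomorphism of the Dieudonn\'e module $P_\kbar$, and let
  $P_\lambda$ be its generalized eigenspaces.  Then
  $FP_\lambda\subset P_{\lambda^p}$ and $VP_{\lambda^p}\subset P_\lambda$.  As
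  a direct factor of $H$, the module $P$ satisfies $\Ker F=\im V$ and
  $\Ker V=\im F$.  Hence
  \[\dim P_\lambda=\dim FP_\lambda+\dim VP_{\lambda^p}=\dim P_{\lambda^p}.\]
  So the characteristic polynomial of $\alpha$ has coefficients in $\F_p$.  It
  is therefore constant on connected components, and it distinguishes the
  identity map from $0$.

  (3) Fix $s_0$.  Since $k$ is finite, there are only finitely many isomorphism
  classes of group schemes $\GG$ with $s\le s_0$.  By part (2), they occur in
  $J_X[p]$ with total multiplicity $o(g)$.  There are at most $2g/s_0$ other
  factors, and $s_0$ is arbitrary.
\end{proof}

\section{Comments and examples}\label{s:examples}
The first two examples use classical genus theory.  Let $X\to X_0$ be a cyclic
cover of degree $p$ of geometrically irreducible curves over $k$.  Suppose it
is ramified at $N$ places of the same degree, and let $Q_1,\dots,Q_N$ be the
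places of $X$ above them.  We claim that
\begin{equation}\label{eq:genus}
  \nu_X\ge N-1.
\end{equation}
Suppose that $\sum c_iQ_i-\dv z$ is pulled back from $X_0$.  Then a generator
of the Galois group multiplies $z$ by a constant whose $p$-th power is $1$.  So
$z\in k(X_0)$, and $p$ divides every $c_i$.  Thus the classes $Q_i-Q_1$ give a
subquotient $(\Z/p\Z)^{N-1}$ of the finite group $J_X(k)$, which proves
\eqref{eq:genus}.

\begin{example}\label{ex:sharp}
  The error term in Theorem~\ref{thm:main} cannot be improved.  Let $m$ be
  prime, and let $X$ be the curve
  \[y^p-y=1/(t^{q^m}-t).\]
  It has genus $g=(p-1)(q^m-1)$, and the map $t:X\to\P^1$ is ramified at all
  $(q^m-q)/m$ places of degree $m$.  Take $S=X$, $i=0$, and $j=n=1$.  Then
  $H^0(S,\LL)=J_X[p](k)$, $\delta^0=0$, $\VV^0=0$, $\beta=2g+2$, and $b=2p$.
  By \eqref{eq:genus},
  \[\nu_X\ge\frac{(1+o(1))g}{(p-1)\log_qg}.\]
  Taking $\GG=\Z/p\Z$ shows in the same way that the error term in part (1) of
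  Theorem~\ref{thm:curves} has the right order.
\end{example}

\begin{example}\label{ex:needed}
  Without a hypothesis on $b$, the arithmetic factor need not be of lower
  order.  By Serre \cite{Serre}, there are curves $X_0$ over $k$ of arbitrarily
  large genus $g_0$ with rational points $P_0,\dots,P_N$, where
  $N=\lfloor\kappa g_0\rfloor$ for a fixed $\kappa>0$.  By Riemann--Roch, there
  is a function $z$ with simple poles at $P_1,\dots,P_N$, a pole of order at
  most $2g_0$ at $P_0$, and no other poles.  The cover $X$ given by $y^p-y=z$
  has genus $O(g_0)$, and $\nu_X\ge N-1$ by \eqref{eq:genus}.
\end{example}

\begin{example}
  The main term in Theorem~\ref{thm:sha} can be of order $h$, so the
  uncorrected $\epsilon$-conjecture fails for $\Sha[p]$.  Let $p>2$, let
  $e=p^w+1$, and let $E_w$ be the elliptic curve
  \[y^2=x(x+1)(x+t^e),\]
  which has height $h=e/2$.  Ulmer \cite[\S9]{UlmerL} shows that over
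  $\F_{p^{2w}}(t)$, its $p$-Selmer group has $\F_p$-dimension
  $(p-1)(p^{w-1}+1)w/2$, and its Mordell--Weil group modulo $p$ has dimension
  $p^w-1$.

  Apply part (1) of Theorem~\ref{thm:brauer} over $\F_{p^{2w}}$, recalling that
  its constant does not depend on the ground field.  For the reverse
  inequality, use \eqref{eq:two-excesses} and \eqref{eq:kummer}, where
  $\Pic(S)/p$ has $\F_p$-dimension $O(h)$.  We find that
  \[\delta_1(E_w)=\frac{p-1}4p^{w-1}+O(p^w/w).\]
  Theorem~\ref{thm:sha} now gives an asymptotic formula over the fixed field
  $\F_p(t)$:
  \[\dim_{\F_p}\Sha(E_w/\F_p(t))[p]=\frac{p-1}{2p}\,h
    +O\left(\frac h{\log h}\right).\]
\end{example}

\begin{thebibliography}{CTSS83}

\bibitem[AW71]{AW} M.~Artin and G.~Winters, \emph{Degenerate fibres and stable
  reduction of curves}, Topology \textbf{10} (1971), 373--383.

\bibitem[Bom74]{Bombieri} E.~Bombieri, \emph{Counting points on curves over
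  finite fields (d'apr\`es S.~A.~Stepanov)}, S\'eminaire Bourbaki, Exp.~430,
  Lecture Notes in Math.~383, Springer, 1974.

\bibitem[Bru92]{Brumer} A.~Brumer, \emph{The average rank of elliptic
  curves.~I}, Invent. Math. \textbf{109} (1992), 445--472.

\bibitem[BS96]{BS} A.~Brumer and J.~H.~Silverman, \emph{The number of elliptic
  curves over $\Q$ with conductor $N$}, Manuscripta Math. \textbf{91} (1996),
  95--102.

\bibitem[CU23]{CU} B.~Cais and D.~Ulmer, \emph{$p$-torsion for unramified
  Artin--Schreier covers of curves}, arXiv preprint, 2023.

\bibitem[CTSS83]{CSS} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, and C.~Soul\'e,
  \emph{Torsion dans le groupe de Chow de codimension deux}, Duke Math. J.
  \textbf{50} (1983), 763--801.

\bibitem[Del80]{Deligne} P.~Deligne, \emph{La conjecture de Weil.~II}, Publ.
  Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[EV07]{EV} J.~S.~Ellenberg and A.~Venkatesh, \emph{Reflection
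  principles and bounds for class group torsion}, Int. Math. Res. Not. (2007),
  Art. ID rnm002.

\bibitem[Gan59]{Gantmacher} F.~R.~Gantmacher, \emph{The theory of matrices},
  Vol.~2, Chelsea, 1959.

\bibitem[GSY25]{GSY} L.~Grammatica, A.~N.~Skorobogatov, and Y.~Yang,
  \emph{Brauer groups of abelian varieties over fields of finite
  characteristic}, arXiv:2511.08840.

\bibitem[Gro68]{Grothendieck} A.~Grothendieck, \emph{Le groupe de
  Brauer.~III}, Dix expos\'es sur la cohomologie des sch\'emas, North-Holland,
  1968, 88--188.

\bibitem[HP16]{HP} M.~Hindry and A.~Pacheco, \emph{An analogue of the
  Brauer--Siegel theorem for abelian varieties in positive characteristic},
  Mosc. Math. J. \textbf{16} (2016), 45--93.

\bibitem[Ill79]{Illusie} L.~Illusie, \emph{Complexe de de Rham--Witt et
  cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12}
  (1979), 501--661.

\bibitem[IR83]{IR} L.~Illusie and M.~Raynaud, \emph{Les suites spectrales
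  associ\'ees au complexe de de Rham--Witt}, Publ. Math. IH\'ES \textbf{57}
  (1983), 73--212.

\bibitem[Mil76]{Milne76} J.~S.~Milne, \emph{Duality in the flat cohomology of a
  surface}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 171--201.

\bibitem[Mil86]{Milne86} J.~S.~Milne, \emph{Values of zeta functions of
  varieties over finite fields}, Amer. J. Math. \textbf{108} (1986), 297--360.

\bibitem[Nyg79]{Nygaard} N.~O.~Nygaard, \emph{Closedness of regular $1$-forms
  on algebraic surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979),
  33--45.

\bibitem[Oda69]{Oda} T.~Oda, \emph{The first de Rham cohomology group and
  Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969),
  63--135.

\bibitem[Ser83]{Serre} J.-P.~Serre, \emph{Sur le nombre des points rationnels
  d'une courbe alg\'ebrique sur un corps fini}, C. R. Acad. Sci. Paris S\'er.~I
  Math. \textbf{296} (1983), 397--402.

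\bibitem[Szp81]{Szpiro} L.~Szpiro, \emph{Propri\'et\'es num\'eriques du
  faisceau dualisant relatif}, Ast\'erisque \textbf{86} (1981), 44--78.

\bibitem[Tat66]{Tate} J.~Tate, \emph{On the conjectures of Birch and
  Swinnerton-Dyer and a geometric analog}, S\'eminaire Bourbaki, Exp.~306,
  1966.

\bibitem[Ulm14]{UlmerL} D.~Ulmer, \emph{Explicit points on the Legendre
  curve~III}, Algebra Number Theory \textbf{8} (2014), 2471--2522.

\bibitem[Ulm19]{UlmerBS} D.~Ulmer, \emph{On the Brauer--Siegel ratio for
  abelian varieties over function fields}, Algebra Number Theory \textbf{13}
  (2019), 1069--1120.

\bibitem[Yan24]{Yang} Y.~Yang, \emph{$p$-primary torsion of the Brauer group in
  characteristic $p$}, arXiv:2410.09969.

\end{thebibliography}

\end{document}
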